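\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Anisotropic Kelvin Problem near Primitive Parallelohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kelvin's problem of dividing $\R^n$, $n\geq3$, into unit volumes with least surface energy is solved for two families of norms. One is open in the Lipschitz topology, and the other contains smooth uniformly elliptic norms. In both cases a lattice tiling is optimal among all partitions, and for $n=3$ its cell is a truncated octahedron.
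\end{abstract}
\maketitle

\section{Introduction}

In 1887 Kelvin asked how to divide space into cells of equal volume with walls of least area, and he proposed a lattice foam of slightly curved truncated octahedra \cite{Kel}. When the cost of a wall depends on its direction, area is replaced by the \emph{anisotropic perimeter}
\[
\Phi(E)=\int_{\partial^*E}f(\nu_E)\,d\Hn ,
\]
where the \emph{surface tension} $f$ is a norm on $\R^n$. We follow the notation of \cite{Mag} for sets of finite perimeter. The \emph{anisotropic Kelvin problem} is to minimize the mean energy
\[
\Theta(\{E_i\})=\liminf_{r\to\infty}\frac1{|B_r|}\sum_i\Phi(E_i;B_r)
\]
among all partitions $\{E_i\}$ of $\R^n$ into sets of volume one. The cells need not be bounded, connected or congruent, and the partition need not be periodic.

The norm $f$ is the support function of its \emph{Wulff shape} $W$, and every cell obeys the Wulff inequality
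\begin{equation}\label{wulff}
\Phi(E)\geq n|W|^{1/n}|E|^{(n-1)/n}.
\end{equation}
This settles the problem when $W$ tiles by translations; compare \cite[Remark 5.5]{CN24}. Otherwise the cells cannot all take their preferred shape.

In the Euclidean plane the problem was solved by Hales \cite{Hal}. Convex tilings of normed planes are studied in \cite{LW,Wan}. In $\R^3$, Weaire and Phelan found a foam with less area than Kelvin's \cite{WP}, and Morgan proved that a Euclidean minimizer exists \cite{Mor}. Cesaroni and Novaga proved, for every norm, the existence of a best lattice tiling \cite{CN23,CN24}. Recently the truncated octahedron was shown to have least area among three-dimensional parallelohedra \cite{HS,CN26}. None of these results identifies a minimizer among all partitions when $n\ge3$. We know of no published solution in these dimensions for any norm whose Wulff shape does not tile. We give such solutions in every dimension $n\geq3$.

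Fix a lattice $L\subset\R^n$ of covolume one whose Voronoi cell $P$ is \emph{primitive}, meaning that exactly $n+1$ tiles meet at each vertex of the tiling $P+L$. This holds for generic lattices. The basic example is the permutohedron, which for $n=3$ is the truncated octahedron of the body-centered cubic lattice. Let $f_0$ be the support function of $P$, and let $\N$ be the set of $t\in L\setminus\{0\}$ such that $P+t$ meets $P$. The facet centers of $P$ are the points $t/2$, $t\in\N$. For symmetric matrices $M$ near the identity, the polytope
\[
P_M=\{x\ |\ 2x\cdot t\leq t\cdot Mt\ \text{ for all }t\in\N\}
\]
has facets parallel to those of $P$ and tiles by the lattice $ML$.

A \emph{cluster} is a family of essentially disjoint sets of finite perimeter $E_1,\dots,E_N$ with $0<|E_i|\leq1$. Its exterior is $E_0=\R^n\setminus\bigcup_{i\ge1}E_i$. We will find a tile $Q$ of volume one such that every cluster satisfies
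\begin{equation}\label{main}
\sum_{i=1}^N\Phi(E_i)+\frac12\Phi(E_0)\geq\sum_{i=1}^N|E_i|\big(\Phi(Q)+c\,\alpha(E_i)^2\big),
\qquad \alpha(E):=\inf_{x\in\R^n}|E\Delta(Q+x)|.
\end{equation}

\begin{thm}\label{thmLip}
There exist $\eps(P)>0$ and $c(P)>0$ with the following property. If $f$ is a norm with $\|f-f_0\|_{C^{0,1}(S^{n-1})}\leq\eps$, then $\Phi$ has a unique minimizer $Q$ among the polytopes $P_M$ of volume one with $M$ near the identity, and every cluster satisfies \eqref{main}.
\end{thm}

For example, let $P$ be the Archimedean truncated octahedron and $f(\nu)=f_0(\nu)+s|\nu|$ with $s>0$ small. The Wulff shape $P+\overline B_s$ has rounded edges and does not tile. By uniqueness $Q$ has cubic symmetry, so $Q=P$.

The norms in Theorem \ref{thmLip} are not differentiable, since their Wulff shapes have facets. Our second result removes this restriction. Write $\varrho(z)=\min_{t\in\N}|z-t/2|$.

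\begin{thm}\label{thmSmooth}
There exist $\kappa(P)>0$ and $c(P)>0$ with the following property. If the Wulff shape $W$ of a norm $f$ satisfies
\begin{equation}\label{inscribed}
W\subset P\qquad\text{and}\qquad \dist(z,W)\leq\kappa\,\varrho(z)^2\quad\text{for all }z\in P,
\end{equation}
then every cluster satisfies \eqref{main} with $Q=P$. Moreover, \eqref{inscribed} holds for some norms that are smooth, uniformly elliptic and invariant under all symmetries of $P$.
\end{thm}

\begin{cor}[Solution of Kelvin's problem]\label{corKelvin}
For $f$ as in either theorem, the lattice tiling by $Q$ minimizes $\Theta$ among all partitions of $\R^n$ into cells of volume at most one. Up to translation it is the only periodic minimizer with cells of volume one.
\end{cor}

Thus Kelvin's tiling, with flat faces, is the optimal foam for certain smooth elliptic surface tensions with cubic symmetry. The results are perturbative and the constants are not explicit. They do not apply to the Euclidean norm, for which the problem remains open.

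We now describe the proof. Let $\Phi_0$ be the perimeter associated with $f_0$. The Wulff inequality for $\Phi_0$ forces most cells of an efficient partition to be close to translates of $P$. As a lower bound for $\Phi$, however, it loses a fixed amount at every cell, and this loss has to be recovered exactly from the way the cells fit together. For Theorem \ref{thmLip} we use the following result of Figalli and Zhang, stated for our polytope.

\begin{quoted}[{\cite[Theorem 1.4]{FZ}}]\label{FZ}
There are $\sigma_0,\gamma>0$, depending on $P$, such that if $|E|=1$ and $|E\Delta P|\leq\sigma_0$, then some polytope $K$ of volume one, cut out by translates of the half-spaces defining $P$, satisfies
\[
\Phi_0(E)-\Phi_0(K)\geq\gamma|E\Delta K|.
\]
\end{quoted}

We replace each cell by such a polytope and absorb the error into this linear term. DeMason used Theorem \ref{FZ} in the same way to pass from parallel polytopes to general sets in the strong Wulff inequality \cite{DeM}. Here an additional difficulty is that $Q$ is not stationary as a single cell, so a first order term remains. We show that its sum over the cells telescopes, up to an error proportional to the number of defects.

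For Theorem \ref{thmSmooth} no linear term is available. We transport every cell onto $P$, as in \cite{FMP}, and test each wall against the difference of its two transport maps, as in the paired calibrations of \cite{LM}. We then prove that this difference is quadratically close to a vector of $\N$. Two further ideas in both proofs are borrowed: the exchange of terms across walls from \cite{Hal}, and the charging of errors to defects from Theil's work on crystallization \cite{The}.

Section \ref{prelim} collects the facts we need about perimeters and parallelohedra. Section \ref{compare} compares neighboring cells; its main result, Proposition \ref{facets}, serves both theorems. Section \ref{secLip} proves Theorem \ref{thmLip}, and Section \ref{secSmooth} proves Theorem \ref{thmSmooth} and Corollary \ref{corKelvin}.

\section{Summary of Relevant Results}\label{prelim}

Throughout, $C$ and $c$ are positive constants depending only on $P$, as are the constants implicit in $O(\cdot)$. We write $\Per$ for the Euclidean perimeter. Integrals over subsets of reduced boundaries are taken with respect to $\Hn$.

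\subsection{Clusters and the Wulff inequality}
Given a cluster, let $\Sigma_{ij}=\partial^*E_i\cap\partial^*E_j$ for distinct $i,j\geq0$. Up to null sets $\partial^*E_i$ is the disjoint union of the $\Sigma_{ij}$, and $\nu_{E_j}=-\nu_{E_i}$ on $\Sigma_{ij}$; see \cite[Chapter 29]{Mag}.

Since $|P|=1$ we have $\Phi_0(P)=n$. The quantitative Wulff inequality \cite[Theorem 1.1]{FMP} gives
\begin{equation}\label{FMP}
\Phi_0(E)\geq n+c\min_{x\in\R^n}|E\Delta(P+x)|^2\qquad\text{whenever }|E|=1.
\end{equation}

We also use the Brenier map \cite{Bre,McC}. If $0<|E|<\infty$, there is a convex function $u:\R^n\to\R$ such that $\nabla u\in P$ a.e. and the Alexandrov Hessian satisfies $\det\nabla^2u=1/|E|$ a.e. on $E$.

\subsection{Primitive parallelohedra}
The following facts go back to Voronoi; see \cite{Sch}. Primitivity means that the Delaunay tessellation of $L$ is a triangulation. Its edges at the origin are the vectors of $\N=(L\cap2P)\setminus\{0\}$, which generate $L$. For $t\in\N$ the set $F_t=P\cap(P+t)$ is a facet of $P$, with outer normal $\nu_t=t/|t|$, at distance $h_t=|t|/2$ from the origin. Every facet arises this way. The facet $F_t$ is symmetric about $t/2$, and $F_{-t}=-F_t=F_t-t$.

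The polytope $P$ is simple, so the normals of the facets through any boundary point are linearly independent. For small $a\in\R^\N$, the polytope
\[
P^a=\{x\ |\ x\cdot\nu_t\leq h_t+a_t\ \text{ for all }t\in\N\}
\]
therefore has the same combinatorial type as $P$. We denote its facets by $F_t^a$. Their areas $A_t(a)$ and the volume $V(a)=|P^a|$ are polynomials in $a$.

A Delaunay triangulation is stable under small linear changes of the lattice. So for $M$ near the identity, $P_M$ is the image under $M^{1/2}$ of the Voronoi cell of $M^{1/2}L$, and that cell is primitive.

\begin{rem}
Voronoi proved that every primitive parallelohedron is an affine image of a primitive Voronoi cell. Inequality \eqref{main} is covariant under linear maps of determinant one, so our results extend to all primitive parallelohedra.
\end{rem}

The next lemma is presumably known, and we include a proof for completeness.

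\begin{lem}\label{rigid}
If the translates $P+x$, $x\in X$, tile $\R^n$, then $X$ is a translate of $L$.
\end{lem}

\begin{proof}
Let $G$ be an $(n-2)$-face of a tile, which we may take to be $P$. It is dual to a Delaunay triangle with vertices $0,s,t$. Translates and point reflections of this triangle give six Delaunay triangles around the origin in the plane $\Pi$ spanned by $s$ and $t$. The six dual faces of $P$ are orthogonal to $\Pi$. Hence the projection of $P$ onto $\Pi$ is a centrally symmetric hexagon, with outer normals $\pm s,\pm t,\pm(t-s)$.

The three lines through the origin parallel to its sides cut $\Pi$ into six sectors. The tangent cone of the hexagon consists of two sectors at a vertex and of three at any other boundary point.

For $\mathcal H^{n-2}$-a.e. $p\in G$, every face of a tile that contains $p$ is parallel to $G$. The tangent cones at $p$ of the tiles containing $p$ then partition the six sectors into blocks of two or three. The block of $P$ has two sectors, so no block has three. Thus $p$ is not in the relative interior of a facet of any tile.

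If two facets overlapped in positive area without being equal, the relative boundary of one would meet the relative interior of the other in a set of positive $\mathcal H^{n-2}$-measure. We have just excluded this. So tiles meet along whole facets, and $x\in X$ implies $x+t\in X$ for all $t\in\N$. Since $\N$ generates $L$, the lemma follows.
\end{proof}

\begin{lem}\label{cocycle}
Let $(D_t)_{t\in\N}$ be vectors in $\R^n$ and $\zeta\geq0$. Suppose that $|D_t+D_{-t}|\leq\zeta$ for all $t\in\N$, and that $|D_{s+t}-D_s-D_t|\leq\zeta$ whenever $s,t,s+t\in\N$. Then there is a matrix $A$ with $|D_t-At|\leq C\zeta$ for all $t\in\N$.
\end{lem}

\begin{proof}
The distance to the kernel of a fixed linear map is bounded by a constant times the norm of the image, so it suffices to treat $\zeta=0$. In that case $(x,x+t)\mapsto D_t$ is a $1$-cocycle on the Delaunay triangulation of $\R^n$. It is the coboundary of a function $\phi:L\to\R^n$ with $\phi(0)=0$. Translation invariance of the cocycle makes $\phi$ additive.
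\end{proof}

\section{Comparison of Neighboring Cells}\label{compare}

\subsection{Test fields}
Fix $r_0>0$ such that each $F_t$ contains the $(n-1)$-dimensional disc with center $t/2$ and radius $3r_0$.

\begin{lem}\label{fields}
There are $\delta_1>0$ and smooth compactly supported vector fields $Y$ and $X_t$, $t\in\N$, such that $Y(\R^n)\subset P$ and, whenever $\dist(y,F_s)\leq\delta_1$,
\[
Y(y)\in F_s,\qquad |Y(y)-y|\leq r_0,\qquad X_t(y)\cdot\nu_s=\begin{cases}1&s=t,\\0&s\neq t.\end{cases}
\]
\end{lem}

\begin{proof}
Cover $\partial P$ by finitely many open balls of radius at most $r_0$, with centers $p_k\in\partial P$, such that the closure of the $k$-th ball meets only facets containing $p_k$. Take smooth functions $\chi_k\geq0$ supported in these balls, with $\sum\chi_k\leq1$ everywhere and equality near $\partial P$.

Since $P$ is simple, there are vectors $\xi_{k,t}$ such that, for every facet $F_s\ni p_k$, the product $\xi_{k,t}\cdot\nu_s$ equals $1$ if $s=t$ and $0$ otherwise. Set $Y=\sum\chi_kp_k$ and $X_t=\sum\chi_k\xi_{k,t}$. Near $F_s$, only indices with $p_k\in F_s$ contribute.
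\end{proof}

Now fix $0<\delta\leq\min\{r_0,\delta_1,1\}$ so small that
\begin{enumerate}
\item[(D1)] $L\cap(2P+\overline B_{3\delta})=\N\cup\{0\}$;
\item[(D2)] for $t\in\N$, a point within $2\delta$ of both $P$ and $P+t$ is within $\delta_1$ of $F_t$;
\item[(D3)] $|P\cap(P+x)|\geq1/2$ whenever $|x|\leq4\delta$.
\end{enumerate}
Fix also $a_0>0$ such that for $|a|\leq a_0$ the polytope $P^a$ has the type of $P$, and each $F_t^a$ lies within $\delta/4$ of $F_t$.

\subsection{Regular cells}
Let $\eps_0\in(0,1/4)$ and $R>1+\diam P$ be constants, to be fixed in Lemma \ref{neighbors}. A \emph{marking} of a cluster declares some of the indices $1,\dots,N$ to be \emph{good}, and assigns to each good $i$ a polytope $K_i=P^{a_i}+x_i$ such that
\begin{equation}\label{marking}
|a_i|\leq a_0,\qquad|E_i\Delta(P+x_i)|\leq\eps_0,\qquad\Phi_0(E_i)\leq2n.
\end{equation}
The other indices $i\geq1$ are \emph{bad}. By (D3), distinct good indices satisfy
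\begin{equation}\label{separated}
|x_i-x_j|>4\delta.
\end{equation}
For good $i$ define the error and the \emph{stray boundary} by
\[
e_i=|E_i\Delta K_i|+\big(\Phi_0(E_i)-\Phi_0(K_i)\big)_+,\qquad
S_i=\{x\in\partial^*E_i\ |\ \dist(x-x_i,\partial P)>\delta\}.
\]
For bad $i$ and for $i=0$ put $S_i=\partial^*E_i$. Let $\sigma$ be the measure $\sigma(A)=\sum_{i\geq0}\Hn(A\cap S_i)$.

A good index $i$ is \emph{regular} if $\sigma(B_R(x_i))\leq\eps_0$, and \emph{irregular} otherwise. Let $Z$ be the number of irregular indices. By \eqref{separated} the balls $B_R(x_i)$ have bounded overlap. Hence, once $\eps_0$ and $R$ are fixed,
\begin{equation}\label{overlap}
Z+\sum_{i\text{ good}}\sigma(B_R(x_i))\leq C\sigma(\R^n).
\end{equation}

\begin{lem}\label{neighbors}
One can choose $\eps_0$ and $R$ so that the following holds for every marked cluster and every regular $i$. For each $t\in\N$ there is exactly one good index, denoted $i+t$, such that
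\[
d_{i,t}:=x_{i+t}-x_i-t\qquad\text{satisfies}\qquad|d_{i,t}|\leq\delta.
\]
Every good $j\neq i$ with $x_j-x_i\in2P+\overline B_{2\delta}$ is one of these indices.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{separated}. Suppose the rest fails along a sequence of marked clusters with $\eps_0=1/k$ and $R=k$, normalized by $x_i=0$. By \eqref{separated}, a subsequence of the sets of good centers converges locally to a discrete set $X\ni0$. By \eqref{marking}, the translates $P+x$, $x\in X$, have disjoint interiors.

Fix $r>1+\diam P$, and let $\Omega_k$ be the union of the good cells with $|x_j|\leq2r$. Their number is bounded independently of $k$. Almost every point of $\partial^*\Omega_k\cap B_r$ lies on the boundary of the exterior, of a bad cell, or of a good cell with $|x_j|>2r$. In each case it is stray, so $\Per(\Omega_k;B_r)\leq1/k$ for large $k$. Since $|\Omega_k\cap B_r|\geq1/2$, the relative isoperimetric inequality gives $|B_r\setminus\Omega_k|\to0$.

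Hence $P+X$ is a tiling, and $X=L$ by Lemma \ref{rigid}. By (D1) and \eqref{separated} the conclusion holds for large $k$, a contradiction.
\end{proof}

By \eqref{separated}, the map $i\mapsto i+t$ is injective on regular indices. If $i$ and $i+s$ are both regular, then \eqref{separated} also gives
\begin{equation}\label{group}
(i+s)+(-s)=i,\qquad(i+s)+t=i+(s+t)\quad\text{whenever }t,s+t\in\N.
\end{equation}

\begin{lem}\label{calibration}
For every good $i$,
\[
\Hn(S_i)+\int_{\partial^*E_i}\big(f_0(\nu_{E_i})-Y(x-x_i)\cdot\nu_{E_i}\big)\leq Ce_i.
\]
\end{lem}

\begin{proof}
Take $x_i=0$. The integrand is nonnegative because $Y$ takes values in $P$. On $F_t^{a_i}$ we have $Y\cdot\nu_t=h_t=f_0(\nu_t)$, so $\int_{K_i}\Div Y=\Phi_0(K_i)$. The integral therefore equals
\[
\Phi_0(E_i)-\Phi_0(K_i)+\int_{K_i}\Div Y-\int_{E_i}\Div Y\leq Ce_i.
\]
The same computation applies to $\chi Y$, where the cutoff $0\le\chi\le1$ equals one within $\delta/4$ of $\partial P$ and vanishes outside the $\delta$-neighborhood of $\partial P$. For this field the integrand is at least $c$ on $S_i$.
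\end{proof}

For regular $i$ define
\[
\Gamma_{i,t}=\Sigma_{i,i+t}\setminus(S_i\cup S_{i+t}),\qquad
e_i^*=e_i+\sum_{t\in\N}e_{i+t}+\sigma(B_R(x_i)).
\]
The next proposition says that the wall $\Gamma_{i,t}$ behaves like the corresponding facet of $K_i$, with a linear error.

\begin{prop}\label{facets}
Let $i$ be regular. Then
\begin{equation}\label{tilt}
\Hn\Big(\partial^*E_i\setminus\bigcup_t\Gamma_{i,t}\Big)+\sum_t\int_{\Gamma_{i,t}}|\nu_{E_i}-\nu_t|\leq Ce_i^*,
\end{equation}
and for every $t\in\N$ and every affine function $\zeta$,
\begin{equation}\label{moments}
\Big|\int_{\Gamma_{i,t}}\zeta-\int_{F_t^{a_i}+x_i}\zeta\Big|\leq Ce_i^*\big(|\zeta(x_i)|+|\nabla\zeta|\big).
\end{equation}
If $j=i+t$ is also regular, then
\begin{equation}\label{planes}
|a_{i,t}+a_{j,-t}-\nu_t\cdot d_{i,t}|\leq C(e_i^*+e_j^*),
\end{equation}
and if in addition $a_i=a_j=0$, then
\begin{equation}\label{centers}
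|d_{i,t}|\leq C(e_i^*+e_j^*).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: The walls are almost flat.} Suppose a point of $\Sigma_{ij}$ is stray for neither cell. Then $j$ is good and $x_j-x_i\in2P+\overline B_{2\delta}$, so $j=i+t$ for some $t$. The remaining points of $\partial^*E_i$ lie in $S_i$, or lie in $B_R(x_i)$ and are stray for the other cell. With Lemma \ref{calibration} this bounds the first term of \eqref{tilt}.

Let $x\in\Gamma_{i,t}$, $j=i+t$ and $\nu=\nu_{E_i}(x)$. By (D2), the point $y=x-x_i$ is within $\delta_1$ of $F_t$, and $y'=x-x_j$ is within $\delta_1$ of $F_{-t}$. Since $y-y'=t+d_{i,t}$, Lemma \ref{fields} gives
\[
z:=\tfrac12\big(Y(y)-Y(y')\big)\in F_t,\qquad|z-t/2|\leq2r_0.
\]
So $P$ contains the origin and the disc in $F_t$ with center $z$ and radius $r_0$. Writing $\nu^\perp$ for the component of $\nu$ orthogonal to $\nu_t$, we obtain
\[
f_0(\nu)-z\cdot\nu\geq\max\{r_0|\nu^\perp|,\,-z\cdot\nu\}\geq c|\nu-\nu_t|.
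\]
The left side is the average of the integrands in Lemma \ref{calibration} for $i$ and $j$. This proves \eqref{tilt}.

\textit{Step 2: Moments of a wall.} Apply the divergence theorem to the field $\zeta(x)X_t(x-x_i)$. Its flux out of $K_i$ is exactly $\int_{F_t^{a_i}+x_i}\zeta$. On $\Gamma_{i,s}$ the point $x-x_i$ is within $\delta_1$ of $F_s$. So by \eqref{tilt}, the flux out of $E_i$ is $\int_{\Gamma_{i,t}}\zeta$ up to the error allowed in \eqref{moments}. The two fluxes differ by at most $C|E_i\Delta K_i|(|\zeta(x_i)|+|\nabla\zeta|)$. This proves \eqref{moments}.

\textit{Step 3: The same wall from both sides.} If $j=i+t$ is regular, then $\Gamma_{i,t}=\Gamma_{j,-t}$. Hence \eqref{moments} compares the integrals of $\zeta$ over $F_t^{a_i}+x_i$ and $F_{-t}^{a_j}+x_j$, two facets whose areas are bounded below.

The function $\zeta(x)=(x-x_i)\cdot\nu_t-h_t-a_{i,t}$ vanishes on the first facet and equals $\nu_t\cdot d_{i,t}-a_{i,t}-a_{j,-t}$ on the second. This gives \eqref{planes}. If $a_i=a_j=0$, the second facet is the first one translated by $d_{i,t}$. Taking for $\zeta$ the coordinates of $x-x_i$ gives \eqref{centers}.
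\end{proof}

\section{Lipschitz Perturbations}\label{secLip}

In this section $\psi=f-f_0$ satisfies $\|\psi\|_{C^{0,1}(S^{n-1})}\leq\eps$, and $\Psi=\Phi-\Phi_0$. The number $\eps$ is chosen last, and no other constant depends on it.

\subsection{The energy of parallel polytopes}
Translations of $P$ correspond to the vectors $a=(x\cdot\nu_t)_t$. Let $H=\{a\ |\ \sum_ta_t\nu_t=0\}$ be their orthogonal complement. Call $a$ \emph{even} if $a_{-t}=a_t$ for all $t$. Even vectors belong to $H$.

\begin{prop}\label{finite}
There is $a_*\in(0,a_0]$ such that for small $\eps$ the following holds. The minimizer $Q$ in Theorem \ref{thmLip} exists and is unique, and $Q=P^q$ with $|q|\leq C\eps$. Moreover there is an even $w\in\R^\N$ with
\begin{equation}\label{null}
|w|\leq C\eps,\qquad\sum_{t\in\N}w_t\,\nu_t\otimes t=0,
\end{equation}
such that all $a\in H$ with $|a|\leq a_*$ and $V(a)=1$ satisfy
\begin{equation}\label{convex}
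\Phi(P^a)\geq\Phi(Q)+w\cdot a+c|a-q|^2.
\end{equation}
\end{prop}

\begin{proof}
Consider
\[
G_f(a)=V(a)^{-(n-1)/n}\sum_tf(\nu_t)A_t(a)+(V(a)-1)^2.
\]
Then $\|G_f-G_{f_0}\|_{C^2}\leq C\eps$ on $\{|a|\leq a_0\}$, and $G_{f_0}$ attains its minimum $n$ at the origin.

We first show that this minimum is nondegenerate on $H$. Let $a\in H$ be small and $\lambda^n=V(a)$. By \eqref{FMP} and scaling,
\[
G_{f_0}(a)\geq n+c|P^a\Delta(\lambda P+x)|^2+(V(a)-1)^2
\]
for some $x$, which is small when $a$ is. We have $\lambda P+x=P^{a'}$ with $a'_t=(\lambda-1)h_t+x\cdot\nu_t$. For each $t$, the set $P^a\Delta P^{a'}$ contains a cylinder of height $|a_t-a_t'|$ over a disc of fixed radius. Since $a\in H$, it follows that
\[
C|P^a\Delta P^{a'}|\geq|a-a'|\geq|a|-C|V(a)-1|.
\]
Hence $G_{f_0}(a)\geq n+c|a|^2$. So there is $a_*$ such that, for small $\eps$, the function $G_f$ is uniformly convex on $H\cap\{|a|\leq a_*\}$. Also $|\nabla G_f(0)|\leq C\eps$.

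The polytopes $P_M$ correspond to the linear space of even vectors
\[
U=\Big\{\Big(\frac{t\cdot St}{2|t|}\Big)_t\ \Big|\ S\text{ symmetric}\Big\},
\]
through $M=I+S$. The vector determines $S$, because $\N$ contains the edge vectors of a simplex. By uniform convexity, $G_f$ has a unique minimizer $q$ on $U\cap\{|a|\leq a_*\}$, and $|q|\leq C\eps$. Dilations of $P^q$ stay in this family and do not change the first term of $G_f$. Thus $V(q)=1$, and $Q=P^q$ is the required minimizer.

Put $w=\nabla G_f(q)\in\R^\N$, so that $|w|\leq C\eps$. The function $G_f$ is invariant under $(a_t)\mapsto(a_{-t})$ and $q$ is even, so $w$ is even. Minimality gives $w\perp U$. This says that the symmetric matrix in \eqref{null} is orthogonal to all symmetric matrices, so it vanishes. It also gives $w\cdot q=0$, and \eqref{convex} follows from uniform convexity.
\end{proof}

\begin{lem}\label{replace}
There is $\eps_1>0$ such that if $0<m=|E|\leq1$ and $\Phi_0(E)\leq(1+\eps_1)nm$, then $m\geq1/2$ and there is a polytope $K=P^a+x$ with $a\in H$, $|a|\leq a_*$ and $|K|=1$ such that \eqref{marking} holds for $E$ and
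\[
|E\Delta K|+1-m\leq Cg,\qquad g:=\Phi_0(E)-m\Phi_0(K)\leq n\eps_1.
\]
\end{lem}

\begin{proof}
By \eqref{wulff} we have $m\geq(1+\eps_1)^{-n}$. The set $\tilde E=m^{-1/n}E$ has volume one and $\Phi_0(\tilde E)\leq(1+\eps_1)n$. By \eqref{FMP} we may translate $E$ so that $|\tilde E\Delta P|\leq C\sqrt{\eps_1}$. Theorem \ref{FZ} gives $K$ with
\[
\gamma|\tilde E\Delta K|\leq\tilde g:=\Phi_0(\tilde E)-\Phi_0(K)\leq n\eps_1.
\]
As $\eps_1\to0$, the convex set $K$ tends to $P$ in measure and hence in Hausdorff distance. So $K=P^a+x$ with $a\in H$ and with $a$ and $x$ small. In particular $0\in K$. Finally,
\[
g=m^{(n-1)/n}\tilde g+\big(m^{(n-1)/n}-m\big)\Phi_0(K)\geq c(\tilde g+1-m),
\qquad|E\Delta K|\leq|\tilde E\Delta K|+1-m.
\]
The bound $g\le n\eps_1$ follows from $\Phi_0(K)\geq n$, and \eqref{marking} holds once $\eps_1$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thmLip}}
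Let $m_i=|E_i|$. Declare $i$ good if $\Phi_0(E_i)\leq(1+\eps_1)nm_i$, and take $K_i$ and $g_i$ from Lemma \ref{replace}. Then $e_i\leq Cg_i$. For bad $i$ put $g_i=\Phi_0(E_i)$. Set
\[
\Rem=\sum_{i\geq1}g_i+\Per(E_0).
\]
Lemma \ref{calibration} gives $\sigma(\R^n)\leq C\Rem$. Together with \eqref{overlap} and the injectivity of $i\mapsto i+t$, this yields
\begin{equation}\label{budget}
Z+\sum_{i\text{ regular}}e_i^*\leq C\Rem.
\end{equation}

\textit{Step 1: The energy of each cell.} Since $\Phi(Q)\leq n+C\eps$, a bad cell satisfies
\[
\Phi(E_i)-m_i\Phi(Q)\geq\Big(\frac{\eps_1}{1+\eps_1}-C\eps\Big)g_i\geq cg_i.
\]
For a good cell we have the identity
\[
\Phi(E_i)=g_i+m_i\Phi(K_i)+\big[\Psi(E_i)-m_i\Psi(K_i)\big].
\]
The bracket is always $O(\eps)$. If $i$ is regular, then \eqref{tilt}, followed by \eqref{moments} with $\zeta=1$, gives
\[
\Psi(E_i)=\sum_t\psi(\nu_t)\Hn(\Gamma_{i,t})+O(\eps e_i^*)=\Psi(K_i)+O(\eps e_i^*).
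\]
In that case the bracket is $O(\eps(e_i^*+g_i))$. By \eqref{convex} and $1-m_i\leq Cg_i$,
\[
m_i\Phi(K_i)\geq m_i\Phi(Q)+w\cdot a_i+c|a_i-q|^2-C\eps g_i.
\]
We sum over all cells, using \eqref{budget} and the bound $|w\cdot a_i|\leq C\eps$ for irregular $i$. The result is
\begin{equation}\label{summed}
\sum_{i\geq1}\big(\Phi(E_i)-m_i\Phi(Q)\big)+\frac12\Phi(E_0)
\geq(c-C\eps)\Rem+c\sum_{i\text{ good}}|a_i-q|^2+\sum_{i\text{ regular}}w\cdot a_i.
\end{equation}

\textit{Step 2: The linear term telescopes.} We claim that the last sum is $O(\eps\Rem)$. It is the sum of $w_ta_{i,t}$ over the pairs $(i,t)$ with $i$ regular. For at most $CZ$ of these pairs, $i+t$ is irregular. The other pairs are permuted by the involution $(i,t)\mapsto(i+t,-t)$. Since $w$ is even, \eqref{planes} and \eqref{budget} give
\[
\sum_{i\text{ regular}}w\cdot a_i=\frac12\sum_{t\in\N}w_t\,\nu_t\cdot D_t+O(\eps\Rem),\qquad D_t:=\sum_{i\text{ regular}}d_{i,t}.
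\]

Fix $s\in\N$. The map $i\mapsto i+s$ is a bijection from the regular $i$ with $i+s$ regular onto the regular $j$ with $j+(-s)$ regular. Each of these two sets omits at most $Z$ regular indices. For $i$ in the first set, \eqref{group} gives
\[
d_{i+s,-s}=-d_{i,s},\qquad d_{i,s+t}=d_{i,s}+d_{i+s,t}\quad\text{whenever }t,s+t\in\N.
\]
All the vectors $d_{i,t}$ are bounded by $\delta$. Summing over $i$ shows that $(D_t)$ satisfies the hypotheses of Lemma \ref{cocycle} with $\zeta=CZ$. Therefore $D_t=At+O(Z)$ for some matrix $A$. By \eqref{null} we have $\sum_tw_t\,\nu_t\cdot At=0$, and the claim follows.

\textit{Step 3: Conclusion.} For small $\eps$, the right side of \eqref{summed} is now at least $c\Rem+c\sum_{i\text{ good}}|a_i-q|^2$. A good cell has $\alpha(E_i)\leq|E_i\Delta K_i|+C|a_i-q|$, and so $\alpha(E_i)^2\leq C(g_i+|a_i-q|^2)$. A bad cell has $m_i\alpha(E_i)^2\leq4m_i\leq Cg_i$. This proves \eqref{main}.\qed

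\section{Smooth Surface Tensions}\label{secSmooth}

\subsection{A trace estimate for a single cell}
Let $E$ be a set of finite perimeter with $0<|E|\leq1$, and let $T:\R^n\to P$ be smooth with bounded derivative. Put $\omega(s)=\min\{s,s^2\}$ and
\[
b=f_0(\nu_E)-T\cdot\nu_E\geq0,\qquad
\D=\int_E\omega(|DT-I|)\,dx+\int_{\partial^*E}b^2.
\]

The following lemma is a variant of the trace argument of \cite{FMP}. Like the strong Wulff inequalities of \cite{FJ,Neu}, it controls the boundary of $E$. What matters here is that $b$ enters $\D$ quadratically, whereas it enters the Wulff deficit linearly.

\begin{lem}\label{trace}
There is $x_E\in\R^n$ such that $v(x)=T(x)-(x-x_E)$ satisfies
\begin{equation}\label{traceineq}
\int_E\min\{1,|v|^2\}\,dx+\int_{\partial^*E}\min\{1,|v|^2\}\leq C\D.
\end{equation}
Moreover:
\begin{enumerate}
\item[i)] $\Phi_0(E)\leq n|E|+C(\D+\sqrt\D)$, and $\Per(E)\leq C\D$ if $|E|\leq1/2$.
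\item[ii)] If $|E|>1/2$ and $\D\leq1$, then $|E\Delta(P+x_E)|\leq C\sqrt\D$ and
\[
\Hn\big(\{x\in\partial^*E\ |\ \dist(x-x_E,\partial P)>\delta\}\big)\leq C\D.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: A Poincar\'e inequality.} Let $\varphi:\R^n\to[0,1]$ be Lipschitz with $|E\cap\{\varphi>0\}|\leq1/2$. Apply \eqref{wulff} to the sets $E\cap\{\varphi>s\}$, whose volumes are at most $1/2$, and integrate in $s$. The coarea formula gives
\begin{equation}\label{sobolev}
2^{1/n}n\int_E\varphi\leq\int_{\partial^*E}\varphi f_0(\nu_E)+C\int_E|\nabla\varphi|.
\end{equation}
The divergence theorem for $\varphi T$ gives
\[
\int_{\partial^*E}\varphi f_0(\nu_E)\leq\int_{\partial^*E}\varphi b+n\int_E\varphi+C\int_E\big(\varphi|DT-I|+|\nabla\varphi|\big).
\]
We insert \eqref{sobolev} on the right, and use $2^{-1/n}<1$ and $b\leq\theta+b^2/\theta$ with $\theta$ small to absorb the boundary terms. With \eqref{sobolev} once more, we obtain
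\[
\int_E\varphi+\int_{\partial^*E}\varphi\leq C\int_E\big(\varphi|DT-I|+|\nabla\varphi|\big)+C\int_{\partial^*E}b^2.
\]
Suppose in addition that $|\nabla\varphi|\leq2\sqrt\varphi\,|DT-I|$ a.e. For every $\theta>0$ we have $\sqrt\varphi\,s\leq\theta\varphi+C_\theta\,\omega(s)$ for all $s\ge0$. Absorbing again gives
\begin{equation}\label{poincare}
\int_E\varphi+\int_{\partial^*E}\varphi\leq C\D.
\end{equation}

Choose $x_E$ so that zero is a median on $E$ of each component $v_k$ of $v$. Then \eqref{poincare} applies to $\varphi=\min\{1,(\pm v_k)_+^2\}$, and summing gives \eqref{traceineq}. If $|E|\leq1/2$ it also applies to $\varphi=1$, so $\Per(E)\leq C\D$.

\textit{Step 2: The remaining assertions.} By the divergence theorem and Cauchy--Schwarz,
\[
\Phi_0(E)=\int_E\Div T+\int_{\partial^*E}b\leq n|E|+C(\D+\sqrt\D)+\sqrt{\Per(E)\,\D}.
\]
This implies first $\Per(E)\leq C(1+\D)$, and then i).

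For ii), take $x_E=0$. By i) and \eqref{wulff} we have $1-|E|\leq C\sqrt\D$, so it suffices to bound $|E\setminus P|$. Let $\|\cdot\|$ be the norm with unit ball $P$, and let $\beta(x)=\min\{1,(\|x\|-1)_+\}$. Since $T$ takes values in $P$, we have $\beta\leq C\min\{1,|v|\}$. The bounded Lipschitz field $\beta(x)x/\|x\|$ has nonnegative divergence, which is at least one on $2P\setminus P$. Therefore, by \eqref{traceineq},
\[
|E\setminus P|\leq C\int_{\partial^*E}\beta+\int_E\beta^2\leq C\sqrt\D.
\]
Finally, let $x\in\partial^*E$ with $\dist(x,\partial P)>\delta$. Either $|v(x)|\geq\delta/2$, or the ball of radius $\delta/2$ about $T(x)$ lies in $P$, in which case $b(x)\geq\delta/2$. The last estimate follows from \eqref{traceineq} and the definition of $\D$.
\end{proof}

\begin{lem}\label{transport}
For every $\eta>0$, the map $T$ can be chosen so that
\[
\int_{\partial^*E}T\cdot\nu_E\geq n|E|+c\int_E\omega(|DT-I|)\,dx-\eta.
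\]
\end{lem}

\begin{proof}
Let $T_r$ be the mollification at scale $r$ of the Brenier map $\nabla u$. It is smooth, has bounded derivative and takes values in $P$. The matrices $DT_r$ are symmetric and nonnegative, and they converge a.e. to $\nabla^2u$ as $r\to0$.

For small $c$, the function $A\mapsto\tr A-n-c\,\omega(|A-I|)$ is bounded below on nonnegative symmetric matrices. It is nonnegative when $\det A\geq1$, because the eigenvalues then satisfy $\tr A-n\geq\sum_k(\lambda_k-1-\log\lambda_k)$. Since $\det\nabla^2u\geq1$ a.e. on $E$, Fatou's lemma and the divergence theorem show that $T_r$ works for small $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thmSmooth}}
Condition \eqref{inscribed} gives $t/2\in W\subset P$. Hence $f(\nu_t)=h_t$ and $\Phi(P)=n$. Fix $\eta>0$. For each cell choose $T_i$ by Lemma \ref{transport}, and let $b_i,\D_i,x_i,v_i$ be the corresponding objects from Lemma \ref{trace}. Set
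\[
\Rem=\sum_{i\geq1}\D_i+\Per(E_0),\qquad z_{ij}=\tfrac12(T_i-T_j)\in P,\qquad\ell=\diam P.
\]

\textit{Step 1: A pointwise inequality on the walls.} By \eqref{inscribed},
\begin{equation}\label{support}
f(\nu)\geq z'\cdot\nu-\kappa\varrho(z')^2\qquad\text{for all }z'\in P,\ \nu\in S^{n-1}.
\end{equation}
At a point of $\Sigma_{ij}$ with $i,j\geq1$, write $\nu=\nu_{E_i}$, $z=z_{ij}$ and
\[
\bar b=f_0(\nu)-z\cdot\nu=\tfrac12(b_i+b_j)\in[0,\ell].
\]
Choose $z^*\in P$ with $z^*\cdot\nu=f_0(\nu)$, and apply \eqref{support} to $z'=z+(\bar b/\ell)(z^*-z)$. We have $z'\cdot\nu=z\cdot\nu+\bar b^2/\ell$ and $\varrho(z')\leq\varrho(z)+\bar b$. So for $\kappa\leq1/(4\ell)$,
\[
2f(\nu)\geq T_i\cdot\nu_{E_i}+T_j\cdot\nu_{E_j}+c(b_i^2+b_j^2)-4\kappa\varrho(z_{ij})^2.
\]
On $\Sigma_{i0}$, the bound $f\geq f_0-\kappa\ell^2$ gives $\frac32f(\nu)\geq T_i\cdot\nu_{E_i}+cb_i^2+c$ for small $\kappa$. Integrating and using Lemma \ref{transport}, we find
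\begin{equation}\label{paired}
\sum_{i\geq1}\Phi(E_i)+\frac12\Phi(E_0)\geq n\sum_{i\geq1}|E_i|+c\Rem-4\kappa\sum_{1\leq i<j}\int_{\Sigma_{ij}}\varrho(z_{ij})^2-N\eta.
\end{equation}

\textit{Step 2: Rigidity.} We claim that
\begin{equation}\label{rigidity}
\sum_{1\leq i<j}\int_{\Sigma_{ij}}\varrho(z_{ij})^2\leq C\Rem.
\end{equation}
Declare $i$ good if $|E_i|>1/2$ and $\D_i\leq\eps_2$, and put $K_i=P+x_i$. By Lemma \ref{trace}, this is a marking for a suitable $\eps_2(P)\in(0,1]$. The same lemma shows that good cells satisfy
\[
e_i\leq C\sqrt{\D_i},\qquad\Hn(S_i)\leq C\D_i,
\]
and that bad cells satisfy $\Per(E_i)\leq C\D_i$. Thus $\sigma(\R^n)\leq C\Rem$. Since $\sigma(B_R(x_i))\leq1$ for regular $i$, \eqref{overlap} yields
\begin{equation}\label{budget2}
Z+\sum_{i\text{ regular}}(e_i^*)^2\leq C\Rem.
\end{equation}

The integrand in \eqref{rigidity} is bounded. The stray boundaries and the boundaries of irregular cells have total area at most $\sigma(\R^n)+CZ\leq C\Rem$. By Lemma \ref{neighbors}, every remaining point lies in a set $\Gamma_{i,t}$ with $i$ and $j=i+t$ both regular. There
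\[
2z_{ij}-t=v_i-v_j+d_{i,t},
\]
so \eqref{centers} gives
\[
\varrho(z_{ij})^2\leq C\big(\min\{1,|v_i|^2\}+\min\{1,|v_j|^2\}+(e_i^*)^2+(e_j^*)^2\big).
\]
Good cells have bounded perimeter. Integrating and using \eqref{traceineq} and \eqref{budget2} proves \eqref{rigidity}.

\textit{Step 3: Conclusion.} The constant in \eqref{rigidity} does not depend on $f$ or $\eta$. For small $\kappa$, the right side of \eqref{paired} is therefore at least $n\sum|E_i|+c\Rem-N\eta$. Good cells satisfy $\alpha(E_i)^2\leq C\D_i$ by Lemma \ref{trace}. Bad cells satisfy $|E_i|\alpha(E_i)^2\leq4|E_i|\leq C\Per(E_i)\leq C\D_i$. Letting $\eta\to0$ proves \eqref{main}.

\textit{Step 4: Smooth examples.} For small $\theta>0$ let $\chi:\R\to[0,\infty)$ be smooth and convex, with $\chi=0$ on $(-\infty,1-\theta]$, with $\chi'>0$ on $(1-\theta,\infty)$, and with $\chi(1)=1$. Define
\[
\lambda_t(x)=\frac{x\cdot\nu_t}{h_t}+\theta|x-t/2|^2,\qquad
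W=\Big\{x\ \Big|\ \sum_{t\in\N}\chi(\lambda_t(x))\leq1\Big\}.
\]
Then $W$ is convex, has all the symmetries of $P$, and satisfies $(1-C\theta)P\subset W\subset P$. At each boundary point some $\chi'(\lambda_t)$ is positive, so the defining function has positive definite Hessian there. Thus $\partial W$ is smooth with positive curvatures, and the support function of $W$ is smooth and uniformly elliptic.

Fix $r>0$ such that $x\cdot\nu_s/h_s\leq1-r$ on $B_{2r}(t/2)$ for all $s\neq t$. For small $\theta$, the set $W$ coincides with $\{\lambda_t\leq1\}$ in this ball. If $z\in P\cap B_r(t/2)$, it follows that
\[
z-4h_t\theta|z-t/2|^2\nu_t\in W.
\]
If $z\in P$ and $\varrho(z)\geq r$, then $\dist(z,W)\leq C\theta$. So \eqref{inscribed} holds for small $\theta$.\qed

\begin{rem}
The quadratic condition in \eqref{inscribed} cannot be replaced by the requirement that $W$ be close to $P$ and contain the facet centers. Let $W$ be the convex hull of $(1-\theta)P$ and the points $t/2$. Then $f(\nu)=t\cdot\nu/2$ for $\nu$ near $\nu_t$. The divergence theorem gives $\sum_tA_t(0)\frac t2\otimes\nu_t=I$. Hence a small nontrivial rotation $O$ satisfies $\Phi(OP)=\tr O<n=\Phi(P)$, and the rotated tiling is better.
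\end{rem}

\subsection{Proof of Corollary \ref{corKelvin}}
The lattice tiling by $Q$ has mean energy $\Phi(Q)$. Let $\{E_i\}$ be any partition into cells of volume at most one with finite mean energy. For a.e. $r$, the sets $E_i^r=E_i\cap B_r$ satisfy
\[
\sum_i\Phi(E_i^r)=\sum_i\Phi(E_i;B_r)+\Phi(B_r)<\infty.
\]
Discard the null sets and apply \eqref{main} to the first $N$ of those remaining. The exterior of this cluster has energy at most $\Phi(B_r)+\sum_{i>N}\Phi(E_i^r)$. Letting $N\to\infty$ gives
\begin{equation}\label{ball}
\sum_i\Phi(E_i;B_r)\geq\Phi(Q)|B_r|+c\sum_i|E_i^r|\,\alpha(E_i^r)^2-Cr^{n-1}.
\end{equation}
The left side is monotone in $r$, so $\Theta(\{E_i\})\geq\Phi(Q)$.

Now suppose that the partition is periodic, that its cells have volume one, and that some cell $E$ has $\alpha(E)>0$. Choose $r_1$ with $|E\setminus B_{r_1}|\leq\frac12\min\{1,\alpha(E)\}$. The translates of $E$ by the periods in $B_{r-r_1}$ are distinct cells, and each contributes at least $\alpha(E)^2/8$ to the sum on the right of \eqref{ball}. Their number grows like $r^n$, so $\Theta(\{E_i\})>\Phi(Q)$.

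Every cell of a periodic minimizer is therefore a translate of $Q$. Since $Q$ is a linear image of a primitive Voronoi cell, Lemma \ref{rigid} shows that the minimizer is a translate of the lattice tiling.\qed

\end{document}
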